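# Stochastic caching by counting distinct pages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Levin, Naor and Panigrahi proved that, on i.i.d. requests, keeping the $k$ most likely pages in cache has competitive ratio linear in the $k$-subset entropy $h$ of the request distribution. Their proof fits a dual solution to a random linear program. We give a half-page proof that only estimates the expected number of distinct pages in a window of fixed length. It has explicit constants and holds for every sequence length, with no additive term. We also give short proofs of their two other main results, on LFU and LRU. For LRU we improve the ratio from cubic to linear in $h$, which answers their first open question.

## 1. Introduction

### Setting

There are $n>k$ pages, with probabilities $p_1\ge\dots\ge p_n>0$. Requests $r_1,\dots,r_T$ are drawn independently from $p$. The cache holds at most $k$ pages and starts empty. A requested page must be in the cache, and loading a page costs 1. A *fault* is a request to an absent page.

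We write $\mathrm{OPT}$ for the expected cost of the optimal offline schedule. In formulas, the name of an algorithm stands for its expected cost.

Pages $1,\dots,k$ form the *head* and the others form the *tail*. Put $p(S)=\sum_{i\in S}p_i$, and let $\tau=\sum_{i>k}p_i$ be the mass of the tail. The *$k$-subset entropy* [1], measured here in nats, is

$$
h=\max_{1\le |S|\le k}\ \sum_{i\in S}\frac{p_i}{p(S)}\ln\frac{p(S)}{p_i}.
$$

We consider the three algorithms studied in [1].

- **Top-$k$** keeps each head page from its first request onward. It serves a tail request by swapping the page in and then undoing the swap.
- **LFU** holds, between requests, $k$ pages with the largest request counts so far (or all pages seen, if there are fewer than $k$). Ties favor cached pages. On a fault it swaps the page in, and undoes the swap if the counts require it.
- **LRU** holds the $k$ most recently requested distinct pages (or all pages seen, if there are fewer than $k$).

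### Previous results

On adversarial inputs the optimal competitive ratio is $k$ for deterministic algorithms [2] and $\Theta(\log k)$ for randomized ones [3]. For i.i.d. inputs, Aho, Denning and Ullman [4] found the optimal online policy, and Franaszek and Wagner [5] compared the fault rate of LRU with $\tau$. Mari, Mukherjee, Ren and Sankowski [6] gave distribution-dependent bounds against the offline optimum, including constant ratios for power laws.

The best bounds in terms of $h$ that I know of are those of Kumar, Levin, Naor and Panigrahi [1]. Their main theorem is that Top-$k$ is $O(1+h)$-competitive. They also prove $O(1+h)$ for LFU and $O((1+h)^3)$ for LRU, and ask whether the last bound can be made linear. (They write $O(h)$. The added 1 is implicit, since $h$ can be 0 and no ratio is below 1.)

More recently, Chawla and Christou [7] bounded the long-run offline cost from below by an ex-ante relaxation, in order to study weighted caching with predictions. I know of no proof of the subset-entropy theorem in the literature other than the one in [1].

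### What is new

The main contribution is a short proof of the main theorem of [1], in the following explicit form.

**Theorem 1.** For every $p$, $k$ and $T$,

$$
\mathrm{OPT}\ \ge\ \frac{T\tau}{2h+8}
\qquad\text{and}\qquad
\text{Top-}k\ \le\ (4h+17)\,\mathrm{OPT}.
$$

The proof in [1] writes a knapsack-cover LP with random constraints and fits a dual solution to the expected LP. It prunes that solution in two rounds to make it feasible for every realization. It then relates the loss to $h$ through a characterization by dyadic probability levels.

The proof in Section 2 needs none of these steps. Its only probabilistic tools are linearity of expectation and the fact that $t$ requests avoid page $i$ with probability $(1-p_i)^t$.

Sections 3 and 4 are not needed for Theorem 1. They use it to treat the two algorithms that do not know $p$.

**Theorem 2.** For every $p$, $k$ and $T$, we have $\mathrm{LFU}\le(8h+50)\,\mathrm{OPT}$.

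**Theorem 3.** For every $p$, $k$ and $T$, we have $\mathrm{LRU}\le(26h+89)\,\mathrm{OPT}$.

Theorem 2 has the same order as the bound in [1], with a shorter proof. Theorem 3 is, to my knowledge, new.

## 2. Proof of the main theorem

Put $N=e^h\ge 1$. In the definition of $h$, every logarithm is at least $\ln\big(p(S)/\max_{i\in S}p_i\big)$. Hence

$$
p(S)\le N\max_{i\in S}p_i\qquad\text{for every nonempty set $S$ of head pages.}\tag{1}
$$

This is the only property of $h$ that the proofs use.

Let

$$
f(t)=\sum_{i=1}^n\big(1-(1-p_i)^t\big)
$$

be the expected number of distinct pages among $t$ requests. Set $q=p_{k+1}$ and $L=\lceil (h+3)/q\rceil$, so that $h+3\le qL\le h+4$.

**Step 1: cut the sequence into windows.** Write $T=mL+s$ with $0\le s<L$. During the first $s$ requests, any schedule loads every distinct page requested. In each of the next $m$ windows of length $L$, it loads all but at most $k$ of the distinct pages requested there. (This is the standard way to bound the offline cost [2, 3].) Since $f$ is concave and $f(0)=0$, we have $f(s)\ge (s/L)f(L)$. Therefore

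$$
\mathrm{OPT}\ \ge\ f(s)+m\big(f(L)-k\big)\ \ge\ \frac TL\big(f(L)-k\big).\tag{2}
$$

The difference $f(L)-k$ is the expected number of tail pages present in a window, minus the expected number of head pages absent from it. As $1-x\le e^{-x}$,

$$
f(L)-k\ \ge\ \sum_{i>k}\big(1-e^{-p_iL}\big)-\sum_{i\le k}e^{-p_iL}.\tag{3}
$$

**Step 2: many tail pages are present.** A tail page has $p_i\le q$. By concavity of $x\mapsto 1-e^{-xL}$,

$$
\sum_{i>k}\big(1-e^{-p_iL}\big)\ \ge\ \sum_{i>k}\frac{p_i}{q}\big(1-e^{-qL}\big)\ \ge\ (1-e^{-3})\frac{\tau}{q}.
$$

**Step 3: few head pages are absent.** Let $i=k+1-j$ be the $j$-th lightest head page. Then $p_i/q\ge1$. Applying (1) to $S=\{i,\dots,k\}$, whose mass is at least $jq$, also gives $p_i/q\ge j/N$. Hence

$$
p_iL\ \ge\ (h+2)\frac{p_i}{q}+\frac{p_i}{q}\ \ge\ h+2+\frac jN,
$$

and so

$$
\sum_{i\le k}e^{-p_iL}\ \le\ e^{-h-2}\sum_{j\ge1}e^{-j/N}\ \le\ e^{-h-2}N\ =\ e^{-2}.
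$$

**Conclusion.** Since $\tau/q\ge1$, inequality (3) gives $f(L)-k\ge(1-e^{-3}-e^{-2})\,\tau/q\ge\tau/(2q)$. By (2),

$$
\mathrm{OPT}\ \ge\ \frac{T\tau}{2qL}\ \ge\ \frac{T\tau}{2h+8}.
$$

Top-$k$ pays 1 for each distinct head page requested and at most 2 for each tail request. Every schedule loads every requested page, so $f(T)\le\mathrm{OPT}$. Thus

$$
\text{Top-}k\ \le\ f(T)+2T\tau\ \le\ (4h+17)\,\mathrm{OPT}.\qquad\blacksquare
$$

**Remark (initialization).** In [1], Top-$k$ loads the whole head at the start, and every algorithm is charged $k$ for initialization. Theorem 1 also holds under that convention. The charge can only increase $\mathrm{OPT}$, and the bound $k\le\mathrm{OPT}$ replaces $f(T)\le\mathrm{OPT}$ in the last line.

## 3. LFU: proof of Theorem 2

Fix $t\ge1$. Let $X_i$ count the requests to page $i$ among the first $t$, and let $C$ be LFU's cache after these requests. Since $C$ holds the pages with the largest counts,

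$$
\sum_{i\notin C}X_i\le\sum_{i>k}X_i,
$$

and the right side has mean $t\tau$.

Every page satisfies $p_i\le 2X_i/t+p_i\mathbf 1\{X_i\le p_it/2\}$. Sum this over $i\notin C$ and take expectations. The Chernoff bound says that a binomial variable of mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$ [8, Chapter 4]. We obtain

$$
\Pr[r_{t+1}\text{ is a fault}]=\mathbb E\sum_{i\notin C}p_i\ \le\ 2\tau+\sum_{i=1}^n p_ie^{-p_it/8}.
$$

This bound also holds trivially for $t=0$. Since $1-e^{-x/8}\ge x/9$ for $0\le x\le1$,

$$
\sum_{t=0}^{T-1}p_ie^{-p_it/8}=p_i\,\frac{1-e^{-p_iT/8}}{1-e^{-p_i/8}}\ \le\ 9\big(1-(1-p_i)^T\big).
$$

So the expected number of faults is at most $2T\tau+9f(T)$. A fault costs at most 2 and other requests are free. By Theorem 1,

$$
\mathrm{LFU}\ \le\ 4T\tau+18f(T)\ \le\ (8h+50)\,\mathrm{OPT}.\qquad\blacksquare
$$

As $f(T)\le k+T\tau$, this also gives $\mathrm{LFU}=O(T\tau+k)$. The corresponding bound in [1] has the additive term $O(k(1+h))$.

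## 4. LRU: proof of Theorem 3

The fault rate of LRU can be $\Omega(h\tau)$ [1]. Comparing it only with $\tau$ and then applying Theorem 1 therefore cannot give a ratio better than $O(h^2)$.

Instead, we show that LRU's faults on any fixed set $R$ of pages cost $O(1+\log|R|)\cdot\mathrm{OPT}$. We then find a set of at most $2N^3$ pages outside which LRU pays only $O(T\tau)$, apart from first requests.

### 4.1 Faults on a fixed set of pages

Let $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$. The next lemma follows the analysis of randomized marking by Fiat et al. [3]. The additional ingredient is an exchange argument, which lets random requests play the role of random evictions.

**Lemma 4.** Let $R$ be a set of pages and let $m=\min(|R|,k)$. The expected number of faults of LRU on pages of $R$ is at most $(2H_m+4)\,\mathrm{OPT}$.

*Proof.* Split the sequence greedily, from the left, into *phases*: maximal runs containing at most $k$ distinct pages. A page is *new* in a phase if it is requested there but not in the preceding phase. All pages of the first phase are new. Let $c(\varphi)$ be the number of new pages in phase $\varphi$. The page that opens a phase is new, so $c(\varphi)\ge1$.

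Any schedule loads at least $c(1)$ pages in phase 1. For $\varphi\ge2$, phases $\varphi-1$ and $\varphi$ together contain $k+c(\varphi)$ distinct pages, and so force $c(\varphi)$ loads. Each phase is counted at most twice, so

$$
\mathbb E\sum_\varphi c(\varphi)\le2\,\mathrm{OPT}.\tag{4}
$$

For $t\ge2$, consider the history $r_1,\dots,r_{t-1}$. Call its last phase *current* and the one before it *previous*. The history determines the following objects.

- $c_t$ is the number of new pages in the current phase so far.
- $U_t$ is the set of pages of $R$ requested in the previous phase but not yet in the current one, *excluding the page that opened the previous phase*. It is empty if there is no previous phase.
- $B_t$ consists of the $\min(c_t,|U_t|)$ least recently requested pages of $U_t$.

If there is a previous phase, the two phases contain $k+c_t$ distinct pages, and LRU holds all of them except the $c_t$ least recent. So every page of $U_t$ that is absent from the cache lies in $B_t$.

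Within a phase, LRU can fault on a page only at the first request to it. Hence a fault on $R$ at time $t$ is on a new page, or on the page that opened the preceding phase, or has $r_t\in B_t$. In phase $\varphi$ there are at most $c(\varphi)+1\le2c(\varphi)$ faults of the first two kinds. By (4), their expected total is at most $4\,\mathrm{OPT}$.

For the third kind, fix $t$ and condition on $U_t=U\ne\emptyset$ and $c_t=c$. For $i\in U$, let $b_i$ be the conditional probability that $i\in B_t$. Then $\sum_{i\in U}b_i\le c$.

**Claim.** If $i,j\in U$ and $p_i\ge p_j$, then $b_i\le b_j$.

To prove the claim, take a history with $i\in B_t$ and $j\notin B_t$. The last request to $i$ precedes the last request to $j$. Both lie in the previous phase, after its opening request. Exchange the symbols $i$ and $j$ from the last request to $i$ onward.

This alters only the previous phase, and it preserves that phase's opening request and its set of pages. So the phase boundaries, $U_t$ and $c_t$ are unchanged. The last-request times of $i$ and $j$ are exchanged, so now $j\in B_t$ and $i\notin B_t$. The map is injective, because the altered part begins at the last request to $j$ in the new history.

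The altered part originally contained one $i$ and some number $d\ge1$ of $j$'s. The probability of the history is therefore multiplied by $(p_i/p_j)^{d-1}\ge1$. Thus, under the conditioning,

$$
\Pr[i\in B_t,\ j\notin B_t]\le\Pr[j\in B_t,\ i\notin B_t],
$$

which proves the claim.

By the claim, $\sum_{i,j\in U}(p_i-p_j)(b_i-b_j)\le0$. Expanding gives

$$
\sum_{i\in U}p_ib_i\ \le\ \frac{p(U)}{|U|}\sum_{i\in U}b_i\ \le\ \frac{c}{|U|}\,p(U).
$$

Let $W_t=c_t/|U_t|$ if $r_t\in U_t$, and $W_t=0$ otherwise. Since $r_t$ is independent of the history, averaging the last display over $(U,c)$ gives

$$
\Pr[r_t\in B_t]\le\mathbb E\,W_t.
$$

Finally, consider the times $t$ for which $t-1$ lies in a given phase $\varphi$. At these times $c_t\le c(\varphi)$. From one such time to the next, $U_{t+1}=U_t\setminus\{r_t\}$. So the nonzero terms $W_t$ have distinct denominators in $\{1,\dots,m\}$, and they sum to at most $c(\varphi)H_m$. By (4),

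$$
\sum_t\Pr[r_t\in B_t]\le 2H_m\,\mathrm{OPT}.\qquad\blacksquare
$$

Taking $R$ to be all pages already shows that LRU is $(2H_k+4)$-competitive on every i.i.d. source.

### 4.2 Only $2N^3$ pages matter

Put $a=p_k+\tau$. We split the pages into three classes.

**Light pages** are the tail pages and the head pages with $p_i<\tau/N$. By (1), the latter have total mass at most $\tau$. So light pages cause at most $2T\tau$ faults in expectation.

**Middle pages** are the head pages with $\tau/N\le p_i\le Na$. Call this set $R$. Each $i\in R$ satisfies $a=p_k+\tau\le2Np_i$, while (1) gives $p(R)\le N^2a$. Hence $|R|\le2N^3$, and $H_{|R|}\le1+\ln(2N^3)\le3h+2$. By Lemma 4, middle pages cause at most $(6h+8)\,\mathrm{OPT}$ faults in expectation.

**Heavy pages** are those with $p_i>Na$. They all have $i<k$. Their first requests cost at most $f(T)\le\mathrm{OPT}$ in expectation.

Suppose a later request to a heavy page $i$, at time $t$, is a fault. Then at least $k$ distinct other pages were requested since the last request to $i$. At most $k-2$ of them have index below $k$, so at least two have index at least $k$.

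Reading backward from time $t-1$, we therefore first meet $j$, $j'$ and $i$ in this order, for some distinct $j,j'\ge k$. For a given ordered pair $(j,j')$, this has probability at most

$$
\frac{p_j}{p_i+p_j+p_{j'}}\cdot\frac{p_{j'}}{p_i+p_{j'}}\ \le\ \frac{p_jp_{j'}}{p_i^2}.
$$

(The left side is the exact probability if the sequence is extended infinitely into the past.) The sum of $p_jp_{j'}$ over these ordered pairs is at most $a^2-p_k^2\le2a\tau$. Independently, $r_t=i$ with probability $p_i$. So such a fault on $i$ occurs at time $t$ with probability at most $2a\tau/p_i$.

By (1), for any $x>0$, at most $2N$ head pages have probability in $(x,2x]$. Taking $x=2^\ell Na$ for $\ell=0,1,\dots$ gives

$$
\sum_{i\text{ heavy}}\frac{2a\tau}{p_i}\ \le\ 2a\tau\sum_{\ell\ge0}\frac{2N}{2^\ell Na}\ =\ 8\tau.
$$

So heavy pages cause at most $\mathrm{OPT}+8T\tau$ faults in expectation.

Adding the three classes and applying Theorem 1,

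$$
\mathrm{LRU}\ \le\ 10\,T\tau+(6h+9)\,\mathrm{OPT}\ \le\ (26h+89)\,\mathrm{OPT}.\qquad\blacksquare
$$

## 5. Tightness

Consider the uniform distribution on $k+1$ pages, for which $h=\ln k$ and $\tau=1/(k+1)$. This is the classical lower-bound instance [8, Chapter 13]. Every online algorithm pays at least $T\tau$ in expectation. After the first phase, the offline optimum needs at most one load per phase, and phases have mean length $(k+1)H_k$. Hence

$$
\liminf_{T\to\infty}\frac{T\tau}{\mathrm{OPT}}\ \ge\ H_k\ \ge\ h.
$$

So the linear dependence on $h$ in Theorems 1–3 cannot be improved.

The proof in Section 2 even gives the best leading constant in the lower bound on $\mathrm{OPT}$. Take $x=\ln(h+4)$ and $L=\lceil(h+1+x)/q\rceil$. Steps 2 and 3 then give $f(L)-k\ge(1-2e^{-x})\,\tau/q$, and (2) yields

$$
T\tau\ \le\ \frac{h+2+x}{1-2e^{-x}}\,\mathrm{OPT}\ \le\ \big(h+4+2\ln(h+4)\big)\,\mathrm{OPT}.
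$$

By the uniform example, the coefficient 1 of $h$ here is optimal.
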